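\documentclass[10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\cnum}{{\mathbb C}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\wbar}{\overline{w}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\Ftilde}{\widetilde{F}}
\newcommand{\gtilde}{\widetilde{g}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

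\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Optimal criteria for Dirac type singularity of monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study isolated singularities of monopoles on arbitrary Riemannian
$3$-manifolds. We show that such a singularity is of Dirac type as soon as
the Higgs field satisfies a one-sided bound of order $1/r$, in the mean,
on a sequence of shrinking spheres. At no point of any manifold can the
order $1/r$ be relaxed by a factor tending to infinity.
In the Euclidean case we also characterize Dirac type singularities by the
meromorphicity of the scattering maps, with no growth assumption.
\end{abstract}

\section{Introduction}

\subsection{Dirac type singularity}
\label{ss;intro}

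Let $(X,g)$ be a smooth oriented Riemannian $3$-manifold, and let $P\in X$.
We write $R$ for the distance from $P$, and we set $B_r:=\{R<r\}$ and
$S_r:=\{R=r\}$. Let $(E,h,\nabla,\phi)$ be a monopole of rank $n$ on a
punctured neighbourhood of $P$. Thus $\nabla$ is a unitary connection on
the Hermitian bundle $(E,h)$, the Higgs field $\phi$ is a skew-Hermitian
endomorphism, and $F(\nabla)=\ast\nabla\phi$.
Following \cite{CH} and \cite[\S2.1]{Y1}, we say that $P$ is a singularity
of Dirac type if, near $P$, the bundle $E$ is an orthogonal sum of line
bundles $L_i$ of degrees $k_i$ on $S_r$, and
\begin{equation}
\label{eq;dirac}
 \phi=\frac{\ii}{2R}\sum_{i=1}^n k_i\id_{L_i}+O(1),
 \qquad \nabla(R\phi)=O(1).
\end{equation}

The notion goes back to Kronheimer \cite{Kr}. On $\real^3=\real\times\cnum$,
he lifted monopoles to $S^1$-equivariant instantons by the Hopf map
$\varphi(u_1,u_2)=(|u_1|^2-|u_2|^2,2u_1u_2)$, and (\ref{eq;dirac}) holds
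exactly when the lift extends across the origin.
Pauly \cite{Pa} treated general metrics, and Charbonneau and Hurtubise
\cite{CH} treated higher rank. Cherkis and Kapustin \cite{CK} gave the
criterion $|\phi|=O(R^{-1})$, $|F(\nabla)|=O(R^{-2})$.

Mochizuki and Yoshino \cite{MY} proved two criteria for the Euclidean
metric. One is the single estimate $|\phi|=O(R^{-1})$. The other is their
condition {\bf (D)}, a polynomial bound for the solutions of
$(\nabla_t-\ii\phi)s=0$ and of the dual equation, which we recall in
\S\ref{ss;scattering}. Yoshino \cite[Proposition 2.31]{Y2} extended the first
criterion to metrics of the special form $\alpha^2+\pi^{\ast}g_{\Sigma}$,
which carry a mini-holomorphic structure. These proofs rest on the Dirichlet
problem for Hermitian-Einstein metrics, and so do not apply to a general metric.

\subsection{Main results}

Our first result removes the restriction on the metric and weakens the
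hypothesis. Let $\lambda$ be the largest eigenvalue of $-\ii\phi$, and set
$\lambda^+:=\max(\lambda,0)$.

\begin{thm}[\S\ref{s;higgs}]
\label{thm;A}
For any metric $g$ and any rank, the following conditions are equivalent.
\begin{description}
\item[(A1)] The singularity $P$ is of Dirac type.
\item[(A2)] $|\phi|=O(R^{-1})$.
\item[(A3)] $\liminf_{r\to0}\,r^{-1}\int_{S_r}\lambda^+<\infty$.
\item[(A4)] $\liminf_{r\to0}\int_{S_r}|F(\nabla)|<\infty$.
\end{description}
\end{thm}

In rank one, the expansion of harmonic functions shows that
$|\phi|=o(R^{-2})$ already forces Dirac type, and the singularity in
\cite[Example 4.4]{MY}, which is not of Dirac type, has a Higgs field of order
$R^{-2}$. One might expect the same gap in higher rank. Our second result
says that there is no gap at all, so that the order of growth in
Theorem \ref{thm;A} is optimal.

\begin{thm}[\S\ref{s;nondirac}]
\label{thm;B}
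Let $(X,g)$ and $P$ be arbitrary, and let $\mu$ be any positive function with
$\mu(r)\to\infty$ as $r\to0$. Then there is an $SU(2)$-monopole on a punctured
neighbourhood of $P$ such that $|\phi|\leq\mu(R)/R$ and such that
$P$ is not of Dirac type.
\end{thm}

The same examples show that {\bf (D)} is optimal as a growth condition
(Remark \ref{rem;D}). Nevertheless, growth conditions can be traded for
holomorphic ones. Suppose that $X=\real^3$ and $P=0$, and fix a small
$\epsilon>0$. For a unit vector $v$ and a small $p\in v^{\perp}\setminus\{0\}$,
the equation $(\nabla_v-\ii\phi)s=0$ along the line $p+\real v$ defines the
scattering map
\[
 \Phi_v(p):E_{p-\epsilon v}\longrightarrow E_{p+\epsilon v},
\]
which is holomorphic in $p$. We say that $\Phi_v$ is meromorphic of order at
most $N$ if $|\Phi_v(p)|=O(|p|^{-N})$ as $p\to0$.

\begin{thm}[\S\ref{s;scattering}]
\label{thm;C}
For the Euclidean metric, the following conditions are equivalent.
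\begin{description}
\item[(C1)] The singularity $0$ is of Dirac type.
\item[(C2)] $\Phi_v$ is meromorphic for one $v$, and
 $\liminf_{r\to0}\int_{S_r}|\phi|=0$.
\item[(C3)] $\Phi_v$ is meromorphic for uncountably many $v$.
\item[(C4)] For some $N$, $\Phi_v$ is meromorphic of order at most $N$ for
 infinitely many $v$.
\end{description}
\end{thm}

The second requirement in {\bf (C2)} holds if $|\phi|=o(R^{-2})$, and it cannot
be replaced by $|\phi|=O(R^{-2})$. In {\bf (C4)}, no finite set of directions
is enough. See Example \ref{ex;multipole}, and Remark \ref{rem;open} for two
questions which we leave open.

\vspace{.1in}

The main step for Theorem \ref{thm;A} is that {\bf (A2)} forces the lift of
Kronheimer and Pauly to have finite energy. After that we are in the setting of
Uhlenbeck's theorem \cite{Uh}. Since the lifted metric need not be smooth, we
bound the curvature directly, by a refined Kato inequality as in \cite{Ra}.
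For {\bf (C2)} we sharpen the comparison argument of \cite{MY}.
For {\bf (C4)} we use Hitchin's twistor bundles \cite{Hi} and the
{\L}ojasiewicz inequality to reach {\bf (D)}.

The monopoles of Theorem \ref{thm;B} contain infinitely many
Prasad--Sommerfield monopoles converging to $P$. They are an infinite
iteration of the screening phenomenon known as monopole bubbling \cite{KW}.
Gluing finitely many such monopoles into an abelian background is a
well-known method; see \cite{Ta2,Es,SW}. To glue infinitely many we use the
Green function norm of Taubes \cite{Ta1}, which was employed for infinite
gluing of instantons in \cite{MT}.

\section{Preliminaries}

\subsection{Green functions}

We set $\Delta:=\dv\circ\,d$, so that subharmonic functions satisfy
$\Delta u\geq0$. We fix a small convex geodesic ball $B=B_{r_0}$ with
$r_0\leq1$, and we set $B^{\ast}:=B\setminus\{P\}$ and
$\Bbar^{\ast}:=\Bbar\setminus\{P\}$. Monopoles are assumed to be defined near
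$\Bbar^{\ast}$ in \S\S2--4. Since $\Delta R^{-2}=2R^{-4}+O(R^{-2})$,
we may assume that $R^{-2}$ is subharmonic on $B^{\ast}$.

Let $G$ and $G_r$ be the positive Dirichlet Green functions of $B$ and
$B\setminus\Bbar_r$. We have $G_r\leq G\leq C/d(\cdot,\cdot)$, and $G_r$
increases to $G$ as $r\to0$. We set
\[
 V_p:=2\pi G(p,\cdot),\qquad V:=V_P.
\]
The flux of $V_p$ out of a small sphere around $p$ is $-2\pi$.
We write $O_{\ast}(|y|^a)$ for a quantity whose derivatives of each order $l\geq 0$
are $O(|y|^{a-l})$. In normal coordinates $y$ at $p\in\Bbar_{r_0/2}$,
Hadamard's parametrix gives
\begin{equation}
\label{eq;green}
 V_p=\frac{1}{2|y|}+c_p+O_{\ast}(|y|),
\end{equation}
uniformly in $p$, with $c_p$ bounded. In particular, $V$ is comparable to
$1/R$ on $B_{r_0/2}\setminus\{P\}$.

\begin{lem}
\label{lem;poisson}
Let $u\geq0$ be continuous on $\Bbar^{\ast}$ and subharmonic on $B^{\ast}$.
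If $R(x)\geq4r$, then
\[
 u(x)\leq\max_{\del B}u+\frac{C}{r\,R(x)}\int_{S_r}u,
\]
where $C$ depends only on $(B,g)$.
\end{lem}
\pf
On $\{r\leq R\leq2r\}$, the function $G_r(x,\cdot)$ is harmonic, is at most
$C/R(x)$, and vanishes on $S_r$. It is therefore dominated there by the
superharmonic function $2C(1-r^2R^{-2})/R(x)$. Hence its normal derivative
on $S_r$ is at most $4C/(rR(x))$. The claim follows by comparing $u$ with the
Poisson integral of its boundary values on $B\setminus\Bbar_r$.
\hfill\qed

\subsection{Subharmonic functions attached to a monopole}

\begin{lem}
\label{lem;subharmonic}
For a monopole, $\Tr\phi$ is harmonic, and the functions $|\phi|$,
$(1+|\phi|^2)^{1/2}$ and $\lambda^+$ are subharmonic.
\end{lem}
\pf
The Bianchi identity gives $\nabla^{\ast}\nabla\phi=0$. So $\Tr\phi$ is
harmonic, and $\Delta|\phi|^2=2|\nabla\phi|^2$. It follows that
$(c+|\phi|^2)^{1/2}$ is subharmonic for $c>0$, and hence for $c=0$.
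Take a unit eigenvector $e\in E_x$ for $\lambda(x)$, and extend it by radial
parallel transport. Then $\nabla e$ and $\nabla^{\ast}\nabla e$ vanish at $x$.
Thus $h(-\ii\phi e,e)$ touches $\lambda$ from below at $x$, and its Laplacian
vanishes at $x$. Hence the continuous function $\lambda$ is subharmonic, and so
is $\lambda^+$.
\hfill\qed

\section{Characterization by the growth of the Higgs field}
\label{s;higgs}

We prove Theorem \ref{thm;A}. It is immediate from (\ref{eq;dirac}) that
{\bf (A1)} implies the other three conditions.

\subsection{From integral bounds to a pointwise bound}

Suppose {\bf (A4)}. Set $u:=(1+|\phi|^2)^{1/2}$ and
$N(r):=-\int_{S_r}\del_Ru$. Because $u$ is subharmonic, $N(r)$ does not
decrease as $r$ decreases. Because $|du|\leq|\nabla\phi|=|F(\nabla)|$, it is
bounded above along a sequence $r\to0$, and hence for all $r$.
The function $I(r):=r^{-2}\int_{S_r}u$ satisfies
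$I'=-r^{-2}N+O(r)I\geq-Cr^{-2}-CI$. Integrating from $r$ to $r_0$, we obtain
$I(r)=O(1/r)$, which implies {\bf (A3)}.

Suppose {\bf (A3)}. We apply Lemma \ref{lem;poisson} to $\lambda^+$ and let
$r\to0$ along a suitable sequence. This gives $\lambda\leq C(V+1)$ on
$\Bbar^{\ast}$. Hence
\[
 u:=nC(V+1)-\Tr(-\ii\phi)
\]
is a non-negative harmonic function. It is $O(R^{-1})$ by B\^ocher's argument:
the maximum principle gives $u\geq c\,r(\min_{S_r}u)V$ on $B\setminus B_r$,
so that $r\min_{S_r}u$ is bounded, and Harnack's inequality then bounds
$r\max_{S_r}u$. Thus $\Tr(-\ii\phi)\geq-C'/R$.
The smallest eigenvalue of $-\ii\phi$ is at least
$\Tr(-\ii\phi)-(n-1)\lambda$, and {\bf (A2)} follows.

\subsection{Finiteness of the energy}

In the rest of this section we assume {\bf (A2)}. Then $\psi:=\phi/V$ is bounded
near $P$.

\begin{lem}
\label{lem;energy}
The function $V|\nabla\psi|^2$ is integrable near $P$.
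\end{lem}
\pf
We have $V^2\nabla\psi=V\nabla\phi-\phi\,dV$, whose covariant divergence is
zero. Hence
\[
 \dv\bigl(V^2d|\psi|^2\bigr)=2V^2|\nabla\psi|^2.
\]
The function $\tau:=1/V$ satisfies $\dv(V^2d\tau)=0$. By (\ref{eq;green}), there
is $s_0>0$ such that the level sets $\{\tau=s\}$ $(0<s\leq s_0)$ are smooth
spheres around $P$. The integral of $V^2|d\tau|=|dV|$ over each of them is $2\pi$.
For $\kappa\in C_c^{\infty}((0,s_0))$, two integrations by parts and the coarea
formula give
\[
 2\int\kappa(\tau)V^2|\nabla\psi|^2
 =\int|\psi|^2\kappa''(\tau)V^2|d\tau|^2
 \leq2\pi\sup_{\tau\leq s_0}|\psi|^2\int_0^{s_0}|\kappa''(s)|\,ds.
\]
We can choose $\kappa\geq0$ with $\kappa(s)=s$ on $[\delta,s_0/2]$ and with
$\int|\kappa''|$ bounded independently of $\delta$. Letting $\delta\to0$, we
obtain the claim.
\hfill\qed

\subsection{Boundedness of the curvature of the lift}

\begin{lem}
\label{lem;bounded}
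The function $|\nabla\psi|$ is bounded near $P$.
\end{lem}
\pf
We first recall the lift of \cite{Kr,Pa}. Use normal coordinates at $P$, with
Euclidean metric $g_0$ and Hodge operator $\ast_0$, and set $V_0:=1/(2R)$.
The Hopf bundle $\real^4\setminus\{0\}\to\real^3\setminus\{0\}$ has a
connection form $\theta_0$ such that $d\theta_0=-\ast_0dV_0$ and such that
$\gtilde_0:=V_0g_0+V_0^{-1}\theta_0^2$ is a Euclidean metric, with radius
function $\varrho=\sqrt{2R}$. We omit pull-backs from the notation.
By (\ref{eq;green}) and $g-g_0=O_{\ast}(R^2)$, the closed $2$-form
$\ast dV-\ast_0dV_0$ is $O_{\ast}(1)$. Radial integration from $P$ gives it a
primitive $\alpha=O_{\ast}(R)$. We set
\[
 \theta:=\theta_0-\alpha,\qquad \gtilde:=Vg+V^{-1}\theta^2.
\]
Then $d\theta=-\ast dV$. Since $V/V_0=1+O_{\ast}(R)$, we have
$\gtilde=\gtilde_0+O_{\ast}(\varrho^2)$ in the coordinates of $\real^4$.
Hence $\gtilde$ is uniformly equivalent to $\gtilde_0$ and has bounded curvature
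on a punctured ball around $0\in\real^4$.

The connection $\nabla+\psi\theta$ has curvature
\[
 \Ftilde=F(\nabla)+\psi\,d\theta+\nabla\psi\wedge\theta
 =V\ast\nabla\psi+\nabla\psi\wedge\theta.
\]
This form is anti-self-dual for $\gtilde$ and the orientation
$\theta\wedge\mathrm{vol}_g$, and $|\Ftilde|^2_{\gtilde}=2|\nabla\psi|_g^2$.
The volume form of $\gtilde$ is $V\theta\wedge\mathrm{vol}_g$. So
$\Ftilde\in L^2$ near $0$, by Lemma \ref{lem;energy}.

For the rest of the proof, all operators and norms refer to $\gtilde$ and the
lifted connection. The Weitzenb\"ock formula and the refined Kato inequality give
\[
 \tfrac12\Delta|\Ftilde|^2\geq|\nabla\Ftilde|^2-C(1+|\Ftilde|)|\Ftilde|^2,
 \qquad
 \bigl|d|\Ftilde|\bigr|^2\leq\tfrac23|\nabla\Ftilde|^2.
\]
To check the latter, take an orthonormal frame whose $0$-th vector is parallel
to the gradient of $|\Ftilde|$. For the three components of $\Ftilde$, the
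Bianchi identity reads
$\nabla_0\Ftilde_i=\pm(\nabla_j\Ftilde_k-\nabla_k\Ftilde_j)$, where $(i,j,k)$
is cyclic. Hence $|\nabla_0\Ftilde|^2\leq2\sum_{j\geq1}|\nabla_j\Ftilde|^2$,
as required.

It follows that $w:=(1+|\Ftilde|^2)^{1/2}$ satisfies
$w\Delta w\geq\frac12|dw|^2-Cw^3$. Thus $f:=w^{1/2}$ satisfies
\begin{equation}
\label{eq;critical}
 -\Delta f\leq Cf^3,\qquad f\in L^4,
\end{equation}
on the punctured ball. Let $\chi_{\delta}$ be a cut-off function which vanishes
for $\varrho\leq\delta$ and near the outer boundary, and equals $1$ on a fixed
smaller ball outside $\{\varrho\leq2\delta\}$. In dimension four we can keep
$\|d\chi_{\delta}\|_{L^4}$ bounded as $\delta\to0$. Testing (\ref{eq;critical})
with $\chi_{\delta}^2f$, we obtain
\[
 \int\chi_{\delta}^2|df|^2
 \leq C\|d\chi_{\delta}\|_{L^4}^2\|f\|_{L^4}^2+C\|f\|_{L^4}^4.
\]
Hence $f\in W^{1,2}$ near $0$. As $d\chi_{\delta}\to0$ in $L^2$ near $0$, the
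inequality (\ref{eq;critical}) holds weakly across $0$.
A non-negative $W^{1,2}$-subsolution of $-\Delta f\leq qf$ with $q\in L^2$ in
dimension four lies in $L^p_{\rm loc}$ for all $p<\infty$. This is the
Brezis--Kato lemma \cite{BK}, whose proof, by testing with truncated powers of
$f$, needs only uniform ellipticity. We apply it with $q=Cf^2$.
Then $f^3\in L^p_{\rm loc}$ for all $p$, and $f$ is bounded near $0$ by
\cite[Theorem 8.17]{GT}.
\hfill\qed

\subsection{End of the proof of Theorem \ref{thm;A}}

The function $RV$ and its differential are bounded, so
$\nabla(R\phi)=\nabla(RV\psi)$ is bounded. By Lemma \ref{lem;bounded}, the
eigenvalues of $-\ii\psi$ are Lipschitz near $P$. Hence they have the form
$k_i+O(R)$ for real constants $k_i$. For each distinct value $k$ among the $k_i$,
let $E_k$ be the sum of the eigenspaces whose eigenvalues tend to $k$. The
orthogonal projection $\Pi_k$ onto $E_k$ is a contour integral of the resolvent
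of $\psi$. So it is smooth near $P$, and $\nabla\Pi_k$ is bounded. We have
\[
 \phi=\frac{\ii}{2R}\sum_kk\,\Pi_k+O(1).
\]
Since $F(\nabla)=\psi\ast dV+V\ast\nabla\psi$, the connection $\Pi_k\nabla$ on
$E_k$ has curvature $\ii k\ast dV\cdot\id+O(R^{-1})$.

Sweep out $S_r$ once by based loops, starting and ending with the constant
loop. The logarithmic derivative of the holonomy along this family is, up to
sign, the integral over the loop of the parallel transported curvature.
Both end holonomies are the identity, so $\id=e^{2\pi\ii k}\id+O(r)$.
Hence $k$ is an integer. Integrating the trace of the curvature, we see that
$E_k$ has degree $k\rank E_k$ on $S_r$. Hermitian bundles on a punctured ball are
classified by rank and degree. Therefore $E_k$ is an orthogonal sum of line
bundles of degree $k$, and {\bf (A1)} holds.
\hfill\qed

\section{Characterization by scattering maps}
\label{s;scattering}

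\subsection{Results of Mochizuki and Yoshino}
\label{ss;scattering}

In this section $X=\real\times\cnum$ is Euclidean, with coordinates $(t,w)$, and
$P=0$. The commuting operators $\nabla_t-\ii\phi$ and $\nabla_{\wbar}$ form the
mini-holomorphic structure of $E$. It induces the holomorphic structure of the
lifted instanton on $\widetilde E:=\varphi^{\ast}E$. We use the following two
results.
\begin{itemize}
\item
If $\Phi_{\del_t}$ is meromorphic, then $\widetilde E$ extends across $0\in\cnum^2$
as an $S^1$-equivariant holomorphic bundle \cite[Lemma 2.4 and its proof]{MY}.
\item
Condition {\bf (D)} implies that $0$ is of Dirac type \cite[Theorem 4.1]{MY}.
Here {\bf (D)} requires that each solution of $(\nabla_t-\ii\phi)s=0$ with
smooth data on $\{t=\pm\epsilon\}$ be $O(R^{-N})$ on $\{\pm t\geq0\}$ near $0$,
for some $N$, and that the same hold for the dual monopole.
\end{itemize}

A solution of $(\nabla_v-\ii\phi)s=0$ satisfies $|\del_v\log|s||\leq|\phi|$.
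So if $|\phi|=O(R^{-1})$, then $|\Phi_v(p)|=O(|p|^{-N})$ for all $v$.
Hence {\bf (C1)} implies {\bf (C2)} and {\bf (C3)}. Since a countable union of
finite sets is countable, {\bf (C3)} implies {\bf (C4)}. To prove
Theorem \ref{thm;C}, it remains to derive {\bf (C1)} from each of {\bf (C2)} and
{\bf (C4)}.

\subsection{One direction}

\begin{prop}
\label{prop;one}
Condition {\bf (C2)} implies {\bf (C1)}.
\end{prop}
\pf
We may assume $v=\del_t$. Then $\widetilde E$ extends to a holomorphic bundle on
the closed ball $\varphi^{-1}(\Bbar)\subset\cnum^2$. By Donaldson's theorem
\cite[Theorem 1]{Do}, this bundle has a unique smooth metric with $\Lambda F=0$
which agrees with $\varphi^{\ast}h$ on the boundary. By uniqueness the metric is
$S^1$-invariant. It descends to a metric $h_1$ on $E$, which defines a monopole
$(E,h_1,\nabla_1,\phi_1)$ with the same mini-holomorphic structure and with a
Dirac type singularity. In particular $|\phi_1|_{h_1}=O(R^{-1})$.
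We shall show that $h=h_1$, which gives $(\nabla,\phi)=(\nabla_1,\phi_1)$.

Write $h=h_1k$, and set
\[
 \nu:=\log\frac{\Tr k+\Tr k^{-1}}{2n}\geq0.
\]
The function $\nu$ vanishes exactly where $k=\id$, in particular on $\del B$.
Its lift is subharmonic, by \cite[Lemma 3.1]{Si} applied to
$\widetilde E\oplus\widetilde E^{\vee}$. Hence $\nu$ is subharmonic on
$B^{\ast}$. With $M(s):=\max_{S_s}\nu$, the maximum principle gives
\begin{equation}
\label{eq;decay}
 \nu\leq sM(s)/R\quad\text{on }\{s\leq R\leq r_0\}.
\end{equation}
In particular $M(2s)\leq M(s)/2$.

The two monopoles share the operator $\nabla_t-\ii\phi$. For a non-zero element
$e$ of its kernel along a line, the $t$-derivative of $\log(|e|_h^2/|e|^2_{h_1})$
is bounded by $2m$, where $m:=|\phi|_h+|\phi_1|_{h_1}$. By the min-max principle,
the same bound holds for the logarithms of the eigenvalues of $k$. Hence
$|\del_t\nu|\leq2m$. From any point of $S_s$, we reach $S_{2s}$ by moving
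parallel to the $t$-axis, away from the origin, over a distance at most $2s$.
Therefore $M(s)\leq M(2s)+4s\sup_{R\geq s}m$, and so
\begin{equation}
\label{eq;absorb}
 sM(s)\leq8s^2\sup_{s\leq R\leq r_0}m.
\end{equation}
Choose $r_j\to0$ with $\int_{S_{r_j}}|\phi|\to0$, and put $s=4r_j$.
By Lemma \ref{lem;poisson} applied to $|\phi|$, the right hand side of
(\ref{eq;absorb}) tends to $0$. Now (\ref{eq;decay}) gives $\nu=0$.
\hfill\qed

\subsection{The twistor bundles}

We recall the construction of \cite[\S\S3--4]{Hi}, which is local and so applies
to half-lines. An oriented line $\ell=p+\real v$, with $p\perp v$, is a point of
$\TT=T\proj^1$. If $\zeta$ is the stereographic coordinate of $v$, with $\zeta=0$
for $v=\del_t$, then the lines through $x=(t,w)$ form the curve
\[
 C_x:\quad\eta=w-2t\zeta-\wbar\zeta^2,
\]
where $\eta$ is the fibre coordinate. The curve $C_0$ is the zero section. The
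group $SL_2(\cnum)$ acts holomorphically on $\TT$, and $SU(2)$ acts by rotations
of $\real^3$.

Fix $0<\delta<\epsilon$, and set $\TT_{\delta}:=\{|p|<\delta\}$. For
$\ell\in\TT_{\delta}$, let $\cE^{\pm}_{\ell}\simeq E_{p\pm\epsilon v}$ be the space
of solutions of $(\nabla_v-\ii\phi)s=0$ on $\{p+tv\mid0<\pm t\leq\epsilon\}$.
These spaces form holomorphic bundles $\cE^{\pm}$ on $\TT_{\delta}$. A local
section, regarded as a function $s(x,\zeta)\in E_x$, is holomorphic if it is
killed by the commuting operators
\[
 \nabla_t-\ii\phi+2\zeta\nabla_w,\qquad
 2\nabla_{\wbar}-\zeta(\nabla_t+\ii\phi),\qquad
 \del_{\overline\zeta}.
\]
The bundles have the following properties.
\begin{description}
\item[(T1)]
The scattering maps form a holomorphic isomorphism $\Phi:\cE^-\to\cE^+$ on
$\TT_{\delta}\setminus C_0$.
\item[(T2)]
Let $0<|x|<\delta$. Evaluation at $x$ is a holomorphic isomorphism of $\cE^{\pm}$
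with the trivial bundle $E_x$ on $C_x\setminus\{v=\mp x/|x|\}$.
We write $e^{\pm}$ for the section corresponding to $e\in E_x$.
Then $e^+=\Phi e^-$.
\item[(T3)]
Let $\overline{\ell}$ be $\ell$ with the opposite orientation. Elements
$s\in\cE^+_{\ell}$ and $s'\in\cE^-_{\overline\ell}$ live on the same half-line,
and $\langle s,s'\rangle:=h(s,s')$ is constant along it. The map
$\ell\mapsto\overline{\ell}$ is anti-holomorphic, and
$\langle s(\ell),s'(\overline\ell)\rangle$ is holomorphic in $\ell$ for
holomorphic sections $s,s'$. In particular, the pairing is real analytic.
\end{description}

\begin{lem}
\label{lem;pole}
Under {\bf (C4)}, both $\Phi$ and $\Phi^{-1}$ have poles of bounded order
along $C_0$.
\end{lem}
\pf
In local holomorphic frames near a point of $C_0$, we have a Laurent expansion
$\Phi=\sum_l\Phi_l(\zeta)\eta^l$ with holomorphic coefficients. The directions in
{\bf (C4)} have an accumulation point. Near it, the $\Phi_l$ with $l<-N$ vanish
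identically. By the identity theorem, the set of points of $C_0$ near which
$\eta^N\Phi$ is holomorphic is open and closed, so it is all of $C_0$.
Locally, the holomorphic function $\det(\eta^N\Phi)$ vanishes only on $C_0$, so it
is a unit times a power of $\eta$. This gives the claim for $\Phi^{-1}$.
\hfill\qed

\subsection{Infinitely many directions}

\begin{prop}
\label{prop;many}
Condition {\bf (C4)} implies {\bf (C1)}.
\end{prop}
\pf
Let $N$ bound the pole orders in Lemma \ref{lem;pole}. We shall describe the
fibres $E_x$ and their metrics by finite dimensional data which remain real
analytic at $R=0$ in polar coordinates.

Let $\Omega$ be a small neighbourhood of $\{0\}\times SU(2)$ in
$\cnum\times SL_2(\cnum)$. We define a holomorphic map
\[
 \iota:\Omega\times\proj^1\longrightarrow\TT_{\delta},\qquad
 \iota(r,\gamma,\zeta):=\gamma\cdot(\zeta,-2r\zeta).
\]
For $r>0$ and $\gamma\in SU(2)$, it parametrizes $C_x$, where
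$x=\gamma\cdot(r,0)$. The points $\zeta=0$ and $\zeta=\infty$ correspond to
$v=x/|x|$ and $v=-x/|x|$, and the disc $|\zeta|\leq1$ corresponds to the
hemisphere $v\cdot x\geq0$. Let $[0]$ and $[\infty]$ denote the divisors
$\{\zeta=0\}$ and $\{\zeta=\infty\}$. The pull-back of the divisor $C_0$ is
$\{r=0\}+[0]+[\infty]$. Hence $r^N\iota^{\ast}\Phi$ is a holomorphic morphism
$\iota^{\ast}\cE^-\to\iota^{\ast}\cE^+(N[0]+N[\infty])$ on all of
$\Omega\times\proj^1$.

Choose $M\geq N$ such that $H^1(C_0,\cE^{\pm}(M))=0$. Let $\cV^+$, $\cV^-$ and
$\cW$ be the direct images on $\Omega$ of
\[
 \iota^{\ast}\cE^+(M[\infty]),\qquad
 \iota^{\ast}\cE^-(M[0]),\qquad
 \iota^{\ast}\cE^+\bigl((M+N)([0]+[\infty])\bigr).
\]
After shrinking $\Omega$, the first cohomology of these bundles vanishes on each
fibre. By Grauert's theorem, $\cV^{\pm}$ and $\cW$ are holomorphic vector bundles
whose fibres are the spaces of sections on $\proj^1$. We have the holomorphic
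bundle map
\[
 A:\cV^+\oplus\cV^-\longrightarrow\cW,\qquad
 A(\sigma^+,\sigma^-):=r^N\sigma^+-(r^N\iota^{\ast}\Phi)\sigma^-.
\]

From now on, let $r\geq0$ and $\gamma\in SU(2)$. For $r>0$, we claim that
\begin{equation}
\label{eq;kernel}
 \Ker A_{(r,\gamma)}=\{(e^+,e^-)\mid e\in E_x\}.
\end{equation}
Indeed, by {\bf (T2)}, an element of the kernel is a pair of holomorphic
$E_x$-valued functions on $\proj^1\setminus\{\infty\}$ and
$\proj^1\setminus\{0\}$ which agree on the overlap. Such a pair is constant.
Conversely, $e^+=\Phi e^-$ has a pole of order at most $N$ at $\infty$, and
$e^-=\Phi^{-1}e^+$ has a pole of order at most $N$ at $0$. This proves
(\ref{eq;kernel}).

The lines $\iota(r,\gamma,0)$ and $\iota(r,\gamma,\infty)$ are opposite to each
other. By {\bf (T3)},
\[
 Q(r,\gamma,\sigma^+,\sigma^-):=
 \mathrm{Re}\,\langle\sigma^+(0),\sigma^-(\infty)\rangle
\]
is real analytic, including at $r=0$. For $r>0$ we have $Q(r,\gamma,e^+,e^-)=|e|^2$.

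Take a small $r_1>0$, and cover $SU(2)$ by finitely many closed analytic
coordinate balls $O$, such that $\cV^+\oplus\cV^-$ has a holomorphic frame near
$[0,r_1]\times O$. Let $\|\cdot\|$ be the Euclidean norm in this frame. The set
\[
 Z:=\bigl\{(r,\gamma,\sigma)\,\big|\,
 0\leq r\leq r_1,\ \gamma\in O,\ \|\sigma\|=1,\ A\sigma=0\bigr\}
\]
is compact and semianalytic. By (\ref{eq;kernel}), $Q>0$ on $Z\cap\{r>0\}$.
The {\L}ojasiewicz inequality \cite[Theorem 6.4]{BM} states that, if $f_1,f_2$ are
real analytic near a compact semianalytic set on which $f_1=0$ implies $f_2=0$,
then $|f_1|\geq c|f_2|^L$ on that set for some $c,L>0$. We apply it to $Q$ and $r$.
By homogeneity, there is $L>0$ such that
\[
 \|(e^+,e^-)\|\leq C|x|^{-L}|e|\qquad(e\in E_x,\ 0<|x|\leq r_1).
\]
By compactness, the evaluation maps of $\cV^+$ on $|\zeta|\leq1$ and of $\cV^-$
on $|\zeta|\geq1$ are uniformly bounded. Hence
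\begin{equation}
\label{eq;poly}
 |e^{\pm}(v)|\leq C|x|^{-L}|e|\qquad\text{if }\pm v\cdot x\geq0.
\end{equation}

Let $x=(t,w)$ with $t\geq0$, and let $T:E_x\to E_{(\epsilon,w)}$ be the transport
for $\nabla_t-\ii\phi$. Then $e^+(\del_t)=Te$. By {\bf (T3)}, we also have
$e^-(-\del_t)=(T^{\ast})^{-1}e$. So (\ref{eq;poly}) gives
$|T|+|T^{-1}|\leq C|x|^{-L}$. The same argument applies for $t\leq0$.
The bound on $T^{-1}$ is the estimate in {\bf (D)} for $E$, and the bound on $T$
is the estimate for its dual. Therefore $0$ is of Dirac type.
\hfill\qed

\vspace{.1in}
This completes the proof of Theorem \ref{thm;C}.

\begin{example}
\label{ex;multipole}
{\rm
Let $v_1,\ldots,v_m$ be unit vectors, where $m\geq1$. The function
$f:=\del_{v_1}\cdots\del_{v_m}R^{-1}$ is harmonic, non-zero and homogeneous of
degree $-m-1$, and its flux is zero. So there is a monopole of rank one with
$\phi=\ii f$, and it is not of Dirac type. We have
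$|\Phi_v(p)|=\exp\bigl(-\int_{-\epsilon}^{\epsilon}f(p+tv)\,dt\bigr)$.
For $v=\pm v_i$, the integrand is the $t$-derivative of a function which is
smooth away from the origin. Hence $\Phi_{\pm v_i}$ is bounded for each $i$.
Thus {\bf (C4)} cannot be weakened to any finite set of directions.
The case $m=1$, which is essentially \cite[Example 4.4]{MY}, shows that the growth
condition in {\bf (C2)} is optimal.
\hfill\qed}
\end{example}

\begin{rem}
\label{rem;open}
{\rm
The example suggests that meromorphicity in $m$ pairwise non-parallel directions,
together with $|\phi|=o(R^{-m-1})$, may imply Dirac type. We have proved this only
for $m=1$. We also do not know whether a countably infinite set of directions
suffices in {\bf (C3)} when the orders are unbounded.
\hfill\qed}
\end{rem}

\section{Singularities of slow growth which are not of Dirac type}
\label{s;nondirac}

We return to an arbitrary metric $g$ and prove Theorem \ref{thm;B}.

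\subsection{Perturbation of approximate solutions}

For a section $q$ of a metric bundle on $B^{\ast}$, we set
\[
 \|q\|_{\ast}:=\sup_{x\in B}\int_BG(x,y)|q(y)|\,dy.
\]
A configuration is a pair $c=(\nabla,\phi)$ of a connection and a Higgs field on an
$SU(2)$-bundle. Its error is $\err(c):=\ast F(\nabla)-\nabla\phi$.
The following is a three dimensional version of the method of \cite{Ta1}. It
requires no bound on the curvature or on the Higgs field.

\begin{prop}
\label{prop;perturb}
There is an absolute constant $\epsilon_0>0$ with the following property.
Let $c=(\nabla,\phi)$ be a smooth configuration on $\Bbar^{\ast}$ such that
$\|\err(c)\|_{\ast}+\|\Ric\|_{\ast}\leq\epsilon_0$. Then there is a smooth monopole
$(\nabla+a,\phi+b)$ on $B^{\ast}$ with $\||a|^2+|b|^2\|_{\ast}\leq1$.
\end{prop}
\pf
Write $\err=\err(c)$. We have $\err(c+(a,b))=\err+D(a,b)+q_2(a,b)$, where
\[
 D(a,b):=\ast d_{\nabla}a-\nabla b+[\phi,a],\qquad
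 q_2(a,b):=\ast(a\wedge a)-[a,b].
\]
For a $1$-form $u$ with values in the adjoint bundle, we have
$D^{\ast}u=(\ast d_{\nabla}u-[\phi,u],-\nabla^{\ast}u)$.
The Weitzenb\"ock formula gives $DD^{\ast}=L+\cR$, where
\[
 Lu:=\nabla^{\ast}\nabla u-[\phi,[\phi,u]],\qquad
 \cR u:=\Ric(u)+\ast[\err\wedge u].
\]

We first invert $L$. Let $q$ be smooth on $\Bbar^{\ast}$ with
$\|q\|_{\ast}<\infty$. Let $u_r$ be the solution of $Lu_r=q$ on
$\Bbar\setminus B_r$ with zero boundary values. By Kato's inequality,
$-\Delta|u_r|\leq|q|$, and so $|u_r|\leq\|q\|_{\ast}$. We integrate the identity
\[
 |\nabla u_r|^2+|[\phi,u_r]|^2=\langle q,u_r\rangle+\tfrac12\Delta|u_r|^2
\]
against $G_r(x,\cdot)$. The last term contributes $-\frac12|u_r(x)|^2$, so the
integral of the left hand side is at most $\|q\|_{\ast}^2$.
For $r'<r$, the function $|u_r-u_{r'}|$ is subharmonic on $B\setminus\Bbar_r$,
vanishes on $\del B$, and is at most $\|q\|_{\ast}$ on $S_r$. Hence it is at most
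$Cr\|q\|_{\ast}V$. By elliptic estimates, $u_r$ converges in
$C^{\infty}_{\rm loc}(\Bbar^{\ast})$ as $r\to0$. The limit $\cG q$ is linear in
$q$, and $L\cG q=q$. By Fatou's lemma,
\begin{equation}
\label{eq;linear}
 \sup|\cG q|\leq\|q\|_{\ast},\qquad
 \bigl\||\nabla\cG q|^2+|[\phi,\cG q]|^2\bigr\|_{\ast}\leq\|q\|_{\ast}^2.
\end{equation}

We look for $(a,b)$ of the form $D^{\ast}\cG q$. The equation becomes $q=T(q)$,
where
\[
 T(q):=-\err-\cR\cG q-q_2(D^{\ast}\cG q).
\]
We have $|D^{\ast}u|^2\leq C(|\nabla u|^2+|[\phi,u]|^2)$. So (\ref{eq;linear}) and
the Cauchy--Schwarz inequality give
\[
 \|T(q)-T(q')\|_{\ast}\leq
 C\bigl(\epsilon_0+\|q\|_{\ast}+\|q'\|_{\ast}\bigr)\|q-q'\|_{\ast},
\]
with an absolute constant $C$. Also $\|T(0)\|_{\ast}\leq\epsilon_0$.
If $\epsilon_0$ is small, the smooth iterates $T^j(0)$ form a Cauchy sequence in
the ball $\|q\|_{\ast}\leq2\epsilon_0$. By (\ref{eq;linear}), the sections
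$\cG T^j(0)$ converge uniformly and in $W^{1,2}_{\rm loc}(B^{\ast})$. The limit $u$
is a continuous weak solution of
\[
 Lu+\cR u+q_2(D^{\ast}u)=-\err.
\]
This system has the scalar Laplacian as its principal part, and its other terms
are smooth with at most quadratic growth in the gradient. Continuous weak
solutions of such systems are smooth \cite[Chapter 8]{LU}. Thus
$(a,b):=D^{\ast}u$ gives a smooth monopole, and
$\||a|^2+|b|^2\|_{\ast}\leq C\epsilon_0^2\leq1$.
\hfill\qed

\vspace{.1in}
Since $\|\Ric\|_{\ast}=O(r_0^2)$, we may fix $r_0$ so that
$\|\Ric\|_{\ast}\leq\epsilon_0/2$.

\subsection{An abelian monopole with infinitely many singularities}

Choose points $p_j$ $(j\geq1)$ whose distances $r_j:=R(p_j)>0$ satisfy
$r_j\leq r_{j-1}/8$. Let $K$ be a large integer. Below, all constants are
independent of $K$, of $j$ and of the points. We set
\[
 k_j:=K+j,\qquad k(s):=K+\#\{j\geq1\mid r_j\geq s\},\qquad
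 f:=KV+\sum_{j\geq1}(V-V_{p_j}).
\]
At a point with $R\geq2r_j$, the gradient estimate for the harmonic function
$p\mapsto V_p$ gives $|V-V_{p_j}|\leq Cr_jR^{-2}$. At a point with $R\leq r_j/2$,
we have $V_{p_j}\leq C/r_j$. At most one index $j$ satisfies $r_j/2<R<2r_j$.
Hence the series defines a harmonic function on
$\Bbar^{\ast}\setminus\{p_1,p_2,\ldots\}$, and
\begin{equation}
\label{eq;f}
 f=k(R)V-V_{p_j}+O(R^{-1}),
\end{equation}
where the term $V_{p_j}$ is present only if $r_j/2<R<2r_j$.

The second homology of this domain is generated by $\del B$ and by small spheres
around the $p_j$. The corresponding periods of $\ast df$ are $-2\pi K$ and $2\pi$.
So there is a Hermitian line bundle $\mathcal L$ with a unitary connection of
curvature $\ii\ast df$. With $\sigma:=\diag(\ii,-\ii)$, we obtain a monopole
$c_{\rm ab}$ on $\mathcal L\oplus\mathcal L^{-1}$ whose Higgs field is $f\sigma$.

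Let $y$ be normal coordinates at $p_j$. On $|y|<r_j/2$, the function $f+V_{p_j}$ is
harmonic. By (\ref{eq;f}) it is comparable to $k_j/r_j$ if $K$ is large.
The gradient estimate and (\ref{eq;green}) give, on $|y|<r_j/4$,
\begin{equation}
\label{eq;local}
 f=m_j-\frac{1}{2|y|}+f_j,\qquad
 C^{-1}\frac{k_j}{r_j}\leq m_j\leq C\frac{k_j}{r_j},\qquad
 \frac{|f_j|}{|y|}+|df_j|\leq C\frac{k_j}{r_j^2},
\end{equation}
where $m_j$ is a constant.

\subsection{Gluing}

We recall the Prasad--Sommerfield monopole $c_{\rm PS}$ of mass $m$ on Euclidean
$\real^3$ \cite{PS}. It is smooth, its Higgs field is $O(m)$, and its curvature is
$O(|y|^{-2})$, uniformly in $m$. Let $c_{\rm D}=(\nabla_{\rm D},\phi_{\rm D})$ be
the reducible Euclidean monopole with $\phi_{\rm D}=(m-1/(2|y|))\sigma$. By the
explicit formula, in a suitable gauge on $\{m|y|\geq1\}$ we have
\begin{equation}
\label{eq;PS}
 c_{\rm PS}=c_{\rm D}+\beta,\qquad
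 |\beta|+m^{-1}|\nabla_{\rm D}\beta|\leq Cme^{-m|y|}.
\end{equation}

We use these models in the normal coordinates at $p_j$, with $m=m_j$. Set
$\rho_j:=r_jk_j^{-7/8}$. For large $K$, we have $2\rho_j<r_j/8$ and
$m_j\rho_j\geq C^{-1}k_j^{1/8}\geq1$.
On the shell $\{\rho_j\leq|y|\leq2\rho_j\}$, the $2$-form
\[
 \ast df-\ast_0d\bigl(-1/(2|y|)\bigr)
\]
is closed and has period zero. It is $O(k_jr_j^{-2})$ by (\ref{eq;local}). By the
Poincar\'e lemma on a shell and scaling, it has a smooth primitive
$\alpha_j=O(k_j\rho_jr_j^{-2})$. The shell is simply connected, so we can identify
the two line bundles on it in such a way that
\[
 c_{\rm ab}=c_{\rm D}+\xi,\qquad
 \xi:=(\alpha_j\sigma,f_j\sigma)=O(k_j\rho_jr_j^{-2}).
\]
Let $\chi$ be a cut-off function which equals $1$ near $\{|y|\leq\rho_j\}$ and $0$
near $\{|y|\geq2\rho_j\}$, with $|d\chi|\leq C/\rho_j$. We define a configuration
$c_0=(\nabla_0,\phi_0)$ to be $c_{\rm PS}$ on $\{|y|\leq\rho_j\}$, to be
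$c_{\rm D}+\chi\beta+(1-\chi)\xi$ on the shell, and to be $c_{\rm ab}$ outside all
these balls. The points $p_j$ accumulate only at $P$, so $c_0$ is smooth on
$\Bbar^{\ast}$.

\begin{lem}
\label{lem;error}
We have $\|\err(c_0)\|_{\ast}\leq CK^{-5/8}$.
\end{lem}
\pf
The error is supported in the balls $\{|y|\leq2\rho_j\}$. We claim that
$|\err(c_0)|\leq Ck_jr_j^{-2}$ on the $j$-th ball.
Because $\ast-\ast_0=O(|y|^2)$, both $\err(c_{\rm PS})$ and $\err(c_{\rm D})$ are
$O(1)$. This proves the claim on $\{|y|\leq\rho_j\}$. On the shell, the error is
an affine function of diagonal configurations, and $\err(c_{\rm ab})=0$. Hence
\[
 \err\bigl(c_{\rm D}+(1-\chi)\xi\bigr)
 =\chi\,\err(c_{\rm D})+O(|d\chi||\xi|)=O(k_jr_j^{-2}).
\]
There $|d\chi|$, $|\phi_{\rm D}|$, $|\xi|$ and $|\beta|$ are all $O(m_j)$. So by
(\ref{eq;PS}), adding $\chi\beta$ changes the error by
$O(m_j^2e^{-m_j\rho_j})=O(k_jr_j^{-2})$. The claim follows.

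The contribution of the $j$-th ball to $\int G(x,\cdot)|\err(c_0)|$ is therefore at
most $Ck_jr_j^{-2}\rho_j^2=Ck_j^{-3/4}$ for every $x$. If $d(x,p_j)\geq r_j/4$, it is
at most $Ck_jr_j^{-3}\rho_j^3=Ck_j^{-13/8}$. The balls of radius $r_j/4$ around the
$p_j$ are disjoint. Thus
\[
 \|\err(c_0)\|_{\ast}\leq CK^{-3/4}+C\sum_{j\geq1}(K+j)^{-13/8}\leq CK^{-5/8}.
\]
\hfill\qed

\subsection{Proof of Theorem \ref{thm;B}}

Choose the $r_j$ so small that $\mu(s)\geq j^2$ for $s\leq2r_j$. Then
$k(s/2)\leq K+\mu(s)^{1/2}$. Fix $K$ so large that
$\|\err(c_0)\|_{\ast}\leq\epsilon_0/2$. Proposition \ref{prop;perturb} gives a
monopole on $B^{\ast}$ with Higgs field $\phi=\phi_0+b$. Taking $x=P$ in the
definition of $\|\cdot\|_{\ast}$, we obtain
\begin{equation}
\label{eq;b}
 \int_{B_s}|b|^2\leq Cs\qquad(s\leq r_0/2).
\end{equation}

By (\ref{eq;f}), (\ref{eq;local}) and the construction, we have
$|\phi_0|\leq Ck(R)/R$ everywhere. We apply the mean value inequality to the
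subharmonic function $|\phi|^2$ on the ball of radius $R(x)/2$ around $x$.
With (\ref{eq;b}), it gives
\begin{equation}
\label{eq;upper}
 |\phi|\leq Ck(R/2)/R
\end{equation}
near $P$. Hence $|\phi|\leq\mu(R)/R$ on a smaller punctured ball.

On the shell $\{2r_j\leq R\leq4r_j\}$ we have $\phi_0=f\sigma$, and
$f\geq C^{-1}k_j/R$ by (\ref{eq;f}). By (\ref{eq;b}), the quadratic mean of $R|b|$
on this shell is bounded independently of $j$. So the quadratic mean of $R|\phi|$
on it tends to infinity with $j$. Hence $R|\phi|$ is unbounded, and $P$ is not of
Dirac type.
\hfill\qed

\begin{rem}
\label{rem;D}
{\rm
Suppose that $g$ is Euclidean. Integrating (\ref{eq;upper}) along lines, we see
that the solutions appearing in {\bf (D)}, for this monopole and for its dual, are
$O(R^{-Ck(R/2)})$, and hence $O(R^{-\mu(R)})$. So the exponent $N$ in {\bf (D)}
cannot be replaced by any function tending to infinity. Moreover, if
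$\mu(r)=o(1/r)$, then Theorem \ref{thm;C} shows that the scattering map of this
monopole has an essential singularity in every direction.
\hfill\qed}
\end{rem}

\end{document}
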